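\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the generalized Kac-Rice formula]{A short proof of the Kac-Rice formula for transverse intersections}
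\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Stecconi's formula for the mean number of points that a random $\mC^1$ map sends into a submanifold, under the original hypotheses and with arbitrary nonnegative Borel weights. The two sides are regarded as measures on the space of pairs (map, point), so that it suffices to compare them near a single transverse intersection. There each map has at most one intersection point, and the formula follows from a change of variables, Fubini's theorem and bounded convergence.
\end{abstract}
\maketitle
\tableofcontents

\subsection{Overview}
Let $X$ be a random $\mC^1$ map from an open set $M\subset\R^m$ to $\R^m$. The formula named after Kac \cite{Kac} and Rice \cite{Rice} states that, for sufficiently regular $X$,
\begin{equation}\label{eq:KR}
\E\#X^{-1}(0)=\int_M\E\big\{|\det d_pX|\ \big|\ X(p)=0\big\}\,\rho_{X(p)}(0)\,dp,
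\end{equation}
where $\rho_{X(p)}$ is the probability density of $X(p)$. The standard references are \cite{AT,AW}. Stecconi \cite{Ste} extended \eqref{eq:KR} to random maps between manifolds. In his version the point $0$ becomes a submanifold $W$, and the law of $X(p)$ may be carried by a submanifold $S_p$ that moves with $p$. The result, recalled below as Theorem \ref{thm:main}, is used in \cite{MS} to study random submanifolds. Our purpose is to give a simpler proof of it.

The idea can be seen on \eqref{eq:KR}. For a continuous weight $0\le\alpha(f,p)\le 1$ and an approximate identity $\kappa_\e$ on $\R^m$, consider Kac's counting integral
\[
\int_M\alpha(X,p)\,\kappa_\e(X(p))\,|\det d_pX|\,dp.
\]
Formally, the weighted form of \eqref{eq:KR} follows by taking expectations and letting $\e\to0$. The obstacle is to dominate this integral. Suppose, however, that $\alpha$ vanishes outside a small neighborhood $\mU\times B$ of a pair $(f_0,p_0)$, where $p_0$ is a nondegenerate zero of $f_0$. Then every $f\in\mU$ is injective on $B$, so \emph{the integral is at most $1$}. Nothing is lost by this restriction: both sides of the formula are countably additive in $\alpha$, and countably many such neighborhoods cover all the pairs that matter.

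\begin{remark}[Comparison with earlier proofs]
The proof in \cite[Sections 6--8]{Ste} first obtains the formula for almost every leaf of a foliation containing $W$, using the area and coarea formulas, Sard's theorem and several measurability lemmas. An auxiliary random map reduces the problem to the case where $S_p\cap W$ is a point. One inequality then comes from Fatou's lemma and the Radon-Nikodym theorem, and the other from Lebesgue's differentiation theorem.

For a point in Euclidean space, the simplest non-Gaussian proof that we know is that of Armentano, Aza\"is and Le\'on \cite[Section 4]{AAL}, which builds on \cite{AW}. It also starts from the formula at almost every level, due to Brillinger \cite{Bri}. It truncates both the Jacobian and the number of roots, excludes roots on the boundary of a box, and proves that the truncated count is continuous in the level and in the map.

The proof below has no almost-every-level formula, no pair of inequalities, no truncation of the count and no discussion of boundary roots. In place of the area and coarea formulas it uses the change of variables for a diffeomorphism. Measurability and the weighted formula come out of the same argument.

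The ingredients are known. The counting integral is Kac's, continuous weights appear in \cite[Theorem 6.4]{AW}, and a mean counting measure on pairs (sample, point) is what point process theory calls a Campbell measure. The closest precedent is \cite[Section 8.2]{Ste}, where continuous cutoffs on the set of maps that embed a ball are used for the lower bound. Our Lemma \ref{lem:chart} is also a version of the coordinate computations in \cite[Sections 7 and 8]{Ste}. What we add is the observation that a cutoff in the map and the point together yields the exact identity at once, and that these local identities can simply be summed.
\end{remark}

\subsection{Structure of the paper}
Sections \ref{sec:intro} and \ref{sec:main} fix the notation and state the results. The whole proof of the main theorem is in Sections \ref{sec:cond} and \ref{sec:proof}. Section \ref{sec:compl} proves two complements on which that proof does not depend. The appendix compares our definition of the angle with the one in \cite{Ste}.

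\section{Introduction}\label{sec:intro}
\subsection{Notations}
\begin{itemize}
\item Manifolds are smooth, second countable and without boundary, and submanifolds are embedded. Throughout, $M$ and $N$ are Riemannian manifolds, $m=\dim M$, and $W\subset N$ is a submanifold, not necessarily closed. The Riemannian measure of a (sub)manifold $S$ is $dS$. We agree that $0\cdot\infty=0$.
\item $\mF$ is the space $\mC^1(M,N)$ with the weak Whitney topology \cite{Hirsch}. It is separable and metrizable, and $(f,p)\mapsto(f(p),d_pf)$ is continuous. The law of a random element $Y$ is $[Y]$.
\item For a tuple of vectors $v=(v_1,\dots,v_k)$ in a Euclidean space we put $\vol(v)=\sqrt{\det\langle v_i,v_j\rangle}$, which is $1$ if $k=0$. The Jacobian of a map $f$ defined near $p\in M$ is $J_pf=\vol(d_pf(e))$, where $e$ is any orthonormal basis of $T_pM$.
\item For $q\in W$, let $\Pi_q$ be the orthogonal projection of $T_qN$ onto $T_qW^\perp$. If a subspace $V$ satisfies $V+T_qW=T_qN$, its \emph{angle} with $W$ is
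\[
\sigma_q(V,W)=\frac{\vol(\Pi_qv)}{\vol(v)}>0,
\]
where $v$ is any basis of the orthogonal complement of $V\cap T_qW$ in $V$. Otherwise the angle is $0$ (see Appendix \ref{app:angle}). We write $\sigma_q(S,W)$ when $V=T_qS$, and $\sigma_q(f,W)$ when $V=d_pf(T_pM)$ and $f(p)=q$. Thus
\begin{equation}\label{eq:Jsigma}
J_pf\,\sigma_q(f,W)=\vol\big(\Pi_q\,d_pf(e)\big)\qquad\text{if }f(p)=q.
\end{equation}
If $f(p)\ne q$ we set $\sigma_q(f,W)=0$. By Lemma \ref{lem:cond}, this last choice has no effect on the formulas.
\end{itemize}

\subsection{Counting with weights}
A \emph{weight} is a Borel function $\alpha\colon\mF\times M\to[0,+\infty]$. For $f\in\mF$ we put
\[
\#^\alpha_{f\in W}=\sum_{p\in f^{-1}(W)}\alpha(f,p).
\]
The weight $\alpha(f,p)=1_A(p)$ gives the cardinality of $f^{-1}(W)\cap A$. Even for this case, our proof needs weights that depend on $f$.

\section{The KROK hypotheses and the formula}\label{sec:main}
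We use the hypotheses of \cite[Definition 4]{Ste}, with the same numbering.

\begin{defi}\label{def:krok}
The couple $(X,W)$ is \emph{KROK} if the following hold.
\begin{enumerate}[(i)]
\item\label{k:C1} $X$ is a random element of $\mF$.
\item\label{k:dens} For each $p\in M$ we have $d[X(p)]=\rho_{X(p)}dS_p$, where $S_p\subset N$ is a submanifold and $\rho_{X(p)}\colon S_p\to[0,+\infty]$ is measurable.
\item\label{k:tr} Almost surely, $X$ is transverse to $W$.
\item\label{k:Str} Each $S_p$ is transverse to $W$.
\item\label{k:codim} $W$ has codimension $m$.
\item\label{k:S} $\mS=\{(p,q):q\in S_p\}$ is a closed submanifold of $M\times N$. We put $\mM=\mS\cap(M\times W)$.
\item\label{k:rho} The function $(p,q)\mapsto\rho_{X(p)}(q)$ on $\mS$ is finite and continuous at each point of $\mM$.
\item\label{k:cond} Regular conditional probabilities $[X|X(p)=q]$ can be chosen so that, for all bounded continuous $\alpha\colon\mF\times M\to\R$, the function
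\[
(p,q)\mapsto\E\{\alpha(X,p)J_pX\,|\,X(p)=q\}
\]
is finite and continuous at each point of $\mM$.
\end{enumerate}
\end{defi}

Conditional expectations always refer to the choice made in \ref{k:cond}. So, for each $p$, the measures $[X|X(p)=q]$ are probabilities on $\mF$, depend measurably on $q$, and satisfy
\begin{equation}\label{eq:disint}
\E\{G(X,X(p))\}=\int_{S_p}\E\{G(X,q)\,|\,X(p)=q\}\,\rho_{X(p)}(q)\,dS_p(q)
\end{equation}
for every Borel function $G\ge0$ on $\mF\times N$.

\begin{thm}[{Generalized Kac-Rice formula, \cite[Theorem 5]{Ste}}]\label{thm:main}
If $(X,W)$ is KROK and $A\subset M$ is a Borel set, then
\begin{multline*}
\E\#\big(X^{-1}(W)\cap A\big)\\
=\int_A\int_{S_p\cap W}\E\left\{J_pX\frac{\sigma_q(X,W)}{\sigma_q(S_p,W)}\,\bigg|\,X(p)=q\right\}\rho_{X(p)}(q)\,d(S_p\cap W)(q)\,dM(p),
\end{multline*}
as an identity in $[0,+\infty]$.
\end{thm}

\subsection{Conditioning on a point of $W$}
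For $m>0$ the event $X(p)\in W$ is negligible, so one has to check that the conditional laws in the formula really impose $X(p)=q$. Let $\mF_\mS$ be the set of maps $f\in\mF$ whose graph lies in $\mS$.

\begin{lemma}\label{lem:cond}
If $(X,W)$ is KROK, then $X\in\mF_\mS$ almost surely. Moreover, let $(p,q)\in\mM$ and $\rho_{X(p)}(q)>0$. Then $[X|X(p)=q]$-almost every $f$ with $J_pf>0$ satisfies $f\in\mF_\mS$ and $f(p)=q$.
\end{lemma}

\subsection{Other counting measures}
For a weight $\alpha$, define
\[
\rho^\alpha(p)=\int_{S_p\cap W}\E\left\{\alpha(X,p)J_pX\frac{\sigma_q(X,W)}{\sigma_q(S_p,W)}\,\bigg|\,X(p)=q\right\}\rho_{X(p)}(q)\,d(S_p\cap W)(q).
\]
Theorem \ref{thm:main} is the case $\alpha(f,p)=1_A(p)$ of the next statement, which is the one we prove.

\begin{thm}[{\cite[Theorem 29]{Ste}}]\label{thm:weight}
If $(X,W)$ is KROK, then for every weight $\alpha$
\begin{equation}\label{eq:weight}
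\E\#^\alpha_{X\in W}=\int_M\rho^\alpha\,dM.
\end{equation}
\end{thm}

Whenever we say that \eqref{eq:weight} holds, we include the following assertions: $\#^\alpha_{X\in W}$ is almost surely equal to a Borel function of $X$, the integrand of $\rho^\alpha(p)$ is Borel in $q$, and $\rho^\alpha$ is Borel. Signed weights are treated by taking positive and negative parts. The formulation on $M\times N$ is another special case.

\begin{cor}[{\cite[Theorem 12]{Ste}}]\label{cor:graph}
If $(X,W)$ is KROK, then the function
\[
h(p,q)=\E\{J_pX\,\sigma_q(X,W)\,|\,X(p)=q\}\,\rho_{X(p)}(q)
\]
is continuous on $\mM$. For a Borel set $V\subset M\times N$, the mean number of points $p\in X^{-1}(W)$ with $(p,X(p))\in V$ is
\[
\int_M\int_{S_p\cap W}1_V(p,q)\,\frac{h(p,q)}{\sigma_q(S_p,W)}\,d(S_p\cap W)(q)\,dM(p).
\]
\end{cor}

\subsection{The transversality hypothesis}
For level sets in Euclidean space, \cite[Section 3]{AAL} deduces almost sure transversality from a bound on the density. The same is true here, so \ref{k:tr} may be omitted from all the statements above.

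\begin{prop}\label{prop:tr}
Condition \ref{k:tr} follows from the other conditions of Definition \ref{def:krok}.
\end{prop}

\section{Proof of Lemma \ref{lem:cond}}\label{sec:cond}
\begin{proof}
Since $\mS$ is closed, $\mF_\mS$ is closed, and a map $f$ belongs to it as soon as $f(p)\in S_p$ for all $p$ in a countable dense set. By \ref{k:dens}, $X\in\mF_\mS$ almost surely, as observed in \cite[Section 8.1]{Ste}.

Fix $(p,q)$ as in the statement. Choose bounded metrics for the topologies of $\mF$ and $N$, and let
\[
G(f,x)=\dist(f,\mF_\mS)+\dist(f(p),x).
\]
We have $G(X,X(p))=0$ almost surely. By \eqref{eq:disint}, for $[X(p)]$-almost every $x$, the function $G(\cdot,x)$ vanishes $[X|X(p)=x]$-almost everywhere. By \ref{k:rho}, $\rho_{X(p)}$ is positive near $q$ in $S_p$, so some sequence $x_k$ of such points converges to $q$. Applying \ref{k:cond} to $G(\cdot,q)$ and to the constant $1$, we get
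\[
\E\{G(X,q)J_pX\,|\,X(p)=q\}=\lim_{k\to\infty}\dist(x_k,q)\,\E\{J_pX\,|\,X(p)=x_k\}=0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Adapted coordinates}
Let $f_0\in\mF_\mS$ and $p_0\in M$, with $q_0=f_0(p_0)\in W$. Choose an open neighborhood $N_0\subset N$ of $q_0$ and a submersion $\f\colon N_0\to\R^m$ with $\f^{-1}(0)=W\cap N_0$.

\begin{lemma}\label{lem:chart}
There are an open neighborhood $O\subset M\times N_0$ of $(p_0,q_0)$, a coordinate ball $U\ni p_0$, open Euclidean balls $D\subset\R^m$ and $D'$ centered at $0$, and a diffeomorphism
\[
U\times D\times D'\to O\cap\mS,\qquad(p,t,y)\mapsto(p,\psi(p,t,y)),
\]
such that $\f(\psi(p,t,y))=t$. If $w=\vol(\de_t\psi,\de_y\psi)$, so that $dS_p=w\,dt\,dy$, then $\rho_{X(p)}(\psi)\,w$ is bounded. Moreover, if $q=\psi(p,0,y)$ and $f\in\mF$ satisfies $f(p)=q$, then
\begin{equation}\label{eq:linalg}
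J_p(\f\circ f)\,w=J_pf\,\frac{\sigma_q(f,W)}{\sigma_q(S_p,W)}\,\vol(\de_y\psi).
\end{equation}
\end{lemma}

\begin{proof}
The projection $\mS\to M$ is a submersion at $(p_0,q_0)$, because it has the $\mC^1$ section $p\mapsto(p,f_0(p))$. The kernel of its differential is therefore $T_{q_0}S_{p_0}$, which $d_{q_0}\f$ maps onto $\R^m$ by \ref{k:Str}. Hence $(p,q)\mapsto(p,\f(q))$ is a submersion on $\mS$ near $(p_0,q_0)$, and its local normal form gives $\psi$. By \ref{k:rho}, $\rho_{X(p)}(\psi)\,w$ is bounded once the neighborhoods are small enough.

Let $q=\psi(p,0,y)$. Since $\ker d_q\f=T_qW$, there is $c>0$ such that
\[
\vol(d_q\f(v))=c\vol(\Pi_qv)
\]
for every $m$-tuple $v$ in $T_qN$. We use this twice. With $v=d_pf(e)$ and \eqref{eq:Jsigma}, it gives $J_p(\f\circ f)=c\,J_pf\,\sigma_q(f,W)$. Next, $\de_y\psi$ is a basis of $T_qS_p\cap T_qW$; let $v$ be the component of $\de_t\psi$ orthogonal to this space. Then $d_q\f(v)$ is the standard basis of $\R^m$, so $1=c\,\sigma_q(S_p,W)\vol(v)$. As $w=\vol(v)\vol(\de_y\psi)$, eliminating $c$ gives \eqref{eq:linalg}.
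\end{proof}

\subsection{The formula near one intersection}
Let $\mZ$ be the set of pairs $(f,p)\in\mF_\mS\times M$ such that $f(p)\in W$ and $f$ is transverse to $W$ at $p$.

\begin{lemma}\label{lem:local}
Every $(f_0,p_0)\in\mZ$ has an open neighborhood $Q$ in $\mF\times M$ such that \eqref{eq:weight} holds for all weights $\alpha\le1_Q$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:chart} and identify $U$ with a ball in $\R^m$. By transversality, $L=d_{p_0}(\f\circ f_0)$ is invertible. Since $(f(p),d_pf)$ is continuous in $(f,p)$, there are an open set $\mU\ni f_0$, an open ball $B\ni p_0$ with $\overline B\subset U$, and a constant $C$ such that, on $Q=\mU\times B$,
\[
(p,f(p))\in O,\qquad\|L^{-1}d_p(\f\circ f)-I\|\le\tfrac12,\qquad J_p(\f\circ f)\le C,\qquad J_pf\ge\tfrac1C.
\]
By the second condition, the mean value inequality and the inverse function theorem, $\f\circ f$ is a $\mC^1$ diffeomorphism of $B$ onto an open subset of $\R^m$, for every $f\in\mU$. In particular, if $\alpha\le1_Q$, the sum $\#^\alpha_{f\in W}$ has at most one nonzero term.

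\smallskip
\emph{Step 1: the density in coordinates.} For a weight $\alpha\le1_Q$, put $\beta(f,p)=\alpha(f,p)J_p(\f\circ f)$ on $Q$ and $\beta=0$ elsewhere. Define
\[
H(p,t,y)=\E\{\beta(X,p)\,|\,X(p)=q\}\,\rho_{X(p)}(q)\,w(p,t,y),\qquad q=\psi(p,t,y).
\]
This function is bounded, uniformly in $\alpha$. Clearly $\rho^\alpha=0$ outside $B$, and we claim that
\begin{equation}\label{eq:rhoH}
\rho^\alpha(p)=\int_{D'}H(p,0,y)\,dy\qquad\text{for }p\in B.
\end{equation}
Indeed, $\alpha(f,p)\sigma_q(f,W)$ vanishes unless $(p,q)\in O$. So only the points $q=\psi(p,0,y)$ contribute to $\rho^\alpha(p)$, and there $d(S_p\cap W)=\vol(\de_y\psi)\,dy$. Where $\rho_{X(p)}(q)>0$, Lemma \ref{lem:cond} lets us restrict both conditional expectations to maps with $f(p)=q$. The two integrands then agree by \eqref{eq:linalg}.

\smallskip
\emph{Step 2: continuous weights.} Let $\alpha\le1_Q$ be continuous on $\mF\times M$. Let $\kappa_\e$ be the uniform probability density on the open ball of radius $\e$ about $0\in\R^m$, with $\e$ smaller than the radius of $D$. Put $K_\e(f,p)=\kappa_\e(\f(f(p)))\,\beta(f,p)$ on $Q$ and $K_\e=0$ elsewhere. By Fubini's theorem,
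\begin{equation}\label{eq:fubini}
\E\int_BK_\e(X,p)\,dM(p)=\int_B\E\{K_\e(X,p)\}\,dM(p).
\end{equation}
We let $\e\to0$ on each side.

For the left side, fix $f\in\mU$ and let $g=\f\circ f|_B$. Define $a(t)=\alpha(f,g^{-1}(t))$ on $g(B)$ and $a=0$ elsewhere. Since $\alpha(f,\cdot)$ vanishes on $\de B$, the sets $\{a\ge r\}$ with $r>0$ are compact subsets of $g(B)$, so $a$ is continuous on $\R^m$. The substitution $t=g(p)$ gives
\[
\int_BK_\e(f,p)\,dM(p)=\int_{\R^m}\kappa_\e(t)a(t)\,dt\ \longrightarrow\ a(0)=\#^\alpha_{f\in W},
\]
and all these numbers lie in $[0,1]$. For $f\notin\mU$, the integral and the count are both $0$.

For the right side, fix $p\in B$. The function equal to $\beta(f,p)/J_pf$ on $Q$ and to $0$ elsewhere is continuous on $Q$ and at most $C^2\alpha$, hence bounded and continuous on $\mF\times M$. Apply \ref{k:cond} to it. Together with \ref{k:rho}, this shows that $H(p,\cdot,\cdot)$ is continuous at each point $(0,y)$. By \eqref{eq:disint}, the bound on $H$ and \eqref{eq:rhoH},
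\[
\E\{K_\e(X,p)\}=\int_{D'}\int_D\kappa_\e(t)H(p,t,y)\,dt\,dy\ \longrightarrow\ \rho^\alpha(p),
\]
and these numbers are bounded uniformly in $p$ and $\e$.

The two limits are Borel in $f$ and in $p$ respectively, being pointwise limits of Borel functions. Bounded convergence turns \eqref{eq:fubini} into \eqref{eq:weight}.

\smallskip
\emph{Step 3: Borel weights.} Consider the Borel functions $\gamma\colon\mF\times M\to[0,1]$ such that \eqref{eq:weight} holds for $\alpha=\gamma1_Q$. This class is closed under pointwise limits of sequences, by bounded convergence, because the count has at most one term and $H$ is uniformly bounded. It contains every continuous $\gamma$, by Step 2 applied to $\gamma\min\{1,k\dist(\cdot,Q^c)\}$ and $k\to\infty$. On a metric space, a class of $[0,1]$-valued functions with these two properties contains all Borel functions with values in $[0,1]$ (Lebesgue-Hausdorff, see \cite[(11.6), (11.7)]{Kechris}).
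\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:weight}}
\begin{proof}
Since $\mF\times M$ is second countable, countably many of the sets given by Lemma \ref{lem:local}, say $Q_1,Q_2,\dots$, cover $\mZ$. A weight $\alpha$ is the sum of the countably many weights
\[
1_{Q_i\smallsetminus(Q_1\cup\dots\cup Q_{i-1})}\cdot\min\{1,(\alpha-k)^+\},\qquad i\ge1,\quad k=0,1,2,\dots,
\]
which satisfy \eqref{eq:weight} by that lemma, and of a weight $\alpha_0$ that vanishes on $\mZ$. By monotone convergence, both sides of \eqref{eq:weight} are countably additive in the weight, so only $\alpha_0$ remains to be considered.

By \ref{k:tr} and Lemma \ref{lem:cond}, almost surely $(X,p)\in\mZ$ for all $p\in X^{-1}(W)$. Hence $\#^{\alpha_0}_{X\in W}=0$ almost surely. On the other side, by Lemma \ref{lem:cond}, only maps $f\in\mF_\mS$ with $f(p)=q$ contribute to $\rho^{\alpha_0}(p)$. For such a map, either $(f,p)\in\mZ$ and $\alpha_0(f,p)=0$, or $\sigma_q(f,W)=0$. Hence $\rho^{\alpha_0}=0$. This proves Theorem \ref{thm:weight}, and with it Theorem \ref{thm:main}.
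\end{proof}

\section{The complements: Proofs}\label{sec:compl}
\begin{proof}[Proof of Corollary \ref{cor:graph}]
The identity is \eqref{eq:weight} for $\alpha(f,p)=1_V(p,f(p))$. To see that $h$ is continuous at $(p_0,q_0)\in\mM$, choose a continuous field $P$ of endomorphisms of $TN$, of norm at most $1$, that equals $\Pi_q$ for $q\in W$ near $q_0$. For instance, take a cutoff function times the projection onto $(\ker d\f)^\perp$, where $\f$ is a submersion defining $W$ locally. The function $b(f,p)=\vol(P\,d_pf(e))$ is continuous and at most $J_pf$. For $\eta>0$, the weight $\alpha_\eta=b/(J_pf+\eta)$ is thus bounded and continuous, and $|b-\alpha_\eta J_pf|\le\eta$. By \ref{k:cond} and uniform convergence, $\E\{b(X,p)|X(p)=q\}$ is continuous on $\mM$. By Lemma \ref{lem:cond} and \eqref{eq:Jsigma}, its product with $\rho_{X(p)}(q)$ equals $h$ near $(p_0,q_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tr}]
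We adapt the local time argument of \cite[Section 3]{AAL}. The proofs of Lemmas \ref{lem:cond} and \ref{lem:chart} did not use \ref{k:tr}. Countably many sets $O$ as in Lemma \ref{lem:chart} cover all points $(p,f(p))$ with $f\in\mF_\mS$ and $f(p)\in W$, so it suffices to treat one of them. In the coordinates of $U$, put
\[
\ell_k(f)=\int_{\{u\in U\,:\,(u,f(u))\in O\}}\kappa_{1/k}\big(\f(f(u))\big)\,du.
\]
Since $\rho_{X(p)}(\psi)\,w$ is bounded, so is the sequence $\E\ell_k(X)$. By Fatou's lemma, $\liminf_k\ell_k(X)<\infty$ almost surely. Now suppose that $f\in\mF_\mS$ meets $W$ nontransversally at $p$, with $(p,f(p))\in O$. Then $L=d_p(\f\circ f)$ is singular. The substitution $u=p+v/k$ and Fatou's lemma give
\[
\liminf_k\ell_k(f)\ge\int_{\R^m}\kappa_1(Lv)\,dv=+\infty.
\]
Hence, almost surely, $X$ has no such intersection.
\end{proof}

\appendix
\section{The angle}\label{app:angle}
Let $V\subset T_qN$ be a subspace. Let $v$ and $u$ be bases of the orthogonal complements of $V\cap T_qW$ in $V$ and in $T_qW$ respectively. In \cite[Appendix B]{Ste} the angle is defined as $\vol(v,u)/(\vol(v)\vol(u))$, and as $1$ if one of the two tuples is empty. The vectors of $v-\Pi_qv$ lie in the span of $u$, so $\vol(v,u)=\vol(\Pi_qv)\vol(u)$. The two definitions therefore agree whenever $V$ is transverse to $T_qW$.

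For nontransverse $V$ that quotient is still positive, whereas our angle is $0$. The value $0$ is the one required by \eqref{eq:Jsigma}, an identity that is stated in \cite[Remark 8]{Ste} and used in the proof given there. The theorem has to be read in this way. To see why, take $M=\R$, $N=\R^2$, $W=\R\times\{0\}$ and $X(p)=(p,\xi)$, with $\xi$ a standard Gaussian variable and $S_p=\{p\}\times\R$. This couple is KROK, and $X^{-1}(W)$ is almost surely empty. Given $X(p)\in W$, we have $J_pX=1$ and $d_pX(T_pM)=T_qW$, so the angle in the formula must be $0$.

\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random fields and geometry}, Springer, 2007.
\bibitem{AAL} D. Armentano, J.-M. Aza\"is and J. R. Le\'on, \emph{On a general Kac-Rice formula for the measure of a level set}, Ann. Appl. Probab. \textbf{35} (2025); arXiv:2304.07424.
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
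\bibitem{Bri} D. R. Brillinger, \emph{On the number of solutions of systems of random equations}, Ann. Math. Statist. \textbf{43} (1972), 534--540.
\bibitem{Hirsch} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.
\bibitem{Kac} M. Kac, \emph{On the average number of real roots of a random algebraic equation}, Bull. Amer. Math. Soc. \textbf{49} (1943), 314--320.
\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.
\bibitem{MS} L. Mathis and M. Stecconi, \emph{Expectation of a random submanifold: the zonoid section}, arXiv:2210.11214.
\bibitem{Rice} S. O. Rice, \emph{Mathematical analysis of random noise}, Bell System Tech. J. \textbf{23} (1944), 282--332.
\bibitem{Ste} M. Stecconi, \emph{Kac-Rice formula for transverse intersections}, arXiv:2103.10853 (2021). Statement numbers refer to the arXiv version.
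\end{thebibliography}

\end{document}
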